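\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rpart}{Re}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the rate of convergence of linear functions on
  the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Let $U$ be an $N\times N$ Haar distributed unitary matrix and let
  $A_N$ be deterministic, with $\tr A_NA_N^*$ proportional to $N$.
  Keating, Mezzadri and Singphu showed that the distribution function
  of $\rpart\tr A_NU$ is Gaussian up to an error $O(N^{-2+b})$,
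  provided the squared singular values of $A_N$ are $O(N^b)$ with
  $0\le b<1$.  We give a short, self-contained proof, based on Stein's
  method and integration by parts on the group.  It gives the same rate
  in total variation, has explicit constants and includes the case
  $b=1$.
\end{abstract}

\vspace{.25cm}

\hspace{.26cm} MSC: 15B52, 60B20, 60F05

\section{Introduction}
\label{sec:intro}

The trace of a Haar distributed matrix $U\in\UN$ is remarkably close to
a normal random variable.  Its low moments are exactly
Gaussian~\cite{DS94}, and the error in the central limit theorem is
superexponentially small in $N$~\cite{Joh97}.  The general linear
function of the entries of $U$,
\begin{equation}
  \label{eq:linear}
  \tr A_NU, \qquad A_N\in\mathbb{C}^{N\times N},
\end{equation}
is asymptotically normal too, but the speed of convergence depends on
$A_N$.

Samuel~\cite{Sam80} and Bars~\cite{Bar80} encountered the generating
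function of~\eqref{eq:linear} in lattice gauge theory and calculated its
first cumulants.  The central limit theorem is due to D'Aristotile,
Diaconis and Newman~\cite{ADN03}.  Meckes~\cite{Me08} used Stein's method
to bound the error by $O(N^{-1})$ in total variation, uniformly in $A_N$.

Keating, Mezzadri and Singphu~\cite{KMS11} found that the error is
usually much smaller.  If $\tr A_NA_N^*$ is proportional to $N$ and the
square of the largest singular value is $O(N^b)$, with $0\le b<1$, they
obtained the rate $O(N^{-2+b})$ for the distribution function and
$O_\epsilon(N^{-2+b+\epsilon})$ in total variation.  Their argument
estimates the first $2N$ moments and cumulants through the characters of
the symmetric group, locates an interval on which the characteristic
function does not vanish, and ends with a smoothing procedure that needs
regularity of the density.  We know of no other proof of these rates.

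Here we derive both of them from an exact identity, proved by
integrating by parts with respect to Haar measure.  The only moment that
has to be calculated is the variance of~\eqref{eq:linear}.  The
estimates need nothing more than the Cauchy--Schwarz inequality and the
explicit solutions of two first order differential equations.

Several ingredients come from earlier work.  The framework is
Stein's~\cite{St86}.  Our first integration by parts is Meckes'
argument~\cite{Me08}, written in terms of the Laplacian as
in~\cite{Me09,FR11}, and the formulae for the Laplacian of a trace are
standard~\cite{Rai97,Lev08}.  Stein~\cite{St95} iterated his method to
obtain fast rates for traces of powers of orthogonal matrices.  Nourdin
and Peccati~\cite{NP15} solved successive Stein equations to obtain
optimal total variation bounds on Wiener chaos, and we borrow this idea
from them.  What we add is the cancellation leading to
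equation~\eqref{eq:third}, which allows the error to be estimated with no
bound on the derivatives of the test function.

The results are stated in \S\ref{sec:results}.  In
\S\ref{sec:derivatives} we calculate the derivatives that are needed, and
in \S\ref{sec:identity} we prove the identity.  The rates of convergence
are deduced in \S\ref{sec:proofs}.

\section{Statement of results}
\label{sec:results}

\subsection{Preliminaries}

Let $A_N\neq0$ have singular values $\nu_1\le\dots\le\nu_N$.
Following~\cite{KMS11}, we set
\begin{equation}
  \label{eq:def_X}
  \sigma^2:=\frac{\tr A_NA_N^*}{2N}, \qquad
  X_N:=\frac{\rpart\tr A_NU}{\sigma}.
\end{equation}
Haar measure is unchanged by $U\mapsto e^{i\theta}U$.  Hence $X_N$ is
symmetric, and the imaginary part of~\eqref{eq:linear} is distributed like
the real part.  We write $F_N$ for the distribution function of $X_N$,
and $\Phi$ and $\phi$ for the standard normal distribution function and
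density.

Our bounds depend on $A_N$ through
\begin{equation}
  \label{eq:def_tau}
  \tau:=\frac{\nu_1^4+\dots+\nu_N^4}{\sigma^4}.
\end{equation}
Since $\nu_1^2+\dots+\nu_N^2=2N\sigma^2$, we have
\begin{equation}
  \label{eq:tau_bounds}
  4N\le\tau\le\frac{2N\nu_N^2}{\sigma^2},
\end{equation}
where the lower bound is the Cauchy--Schwarz inequality.

\subsection{Rates of convergence}

For $b<1$ the following is the main theorem of~\cite{KMS11}.

\begin{theorem}
  \label{th:main}
  Assume that $\sigma$ does not depend on $N$ and that $\nu_N^2=O(N^b)$,
  where $0\le b\le1$.  Then
  \begin{equation}
    \label{eq:main}
    \sup_{x\in\mathbb{R}}\abs{F_N(x)-\Phi(x)}=O\bigl(N^{-2+b}\bigr),
    \quad N\to\infty.
  \end{equation}
\end{theorem}

We obtain it from a bound in total variation, valid for each $N$.

\begin{theorem}
  \label{th:tv}
  For every $N\ge1$, every $A_N\ne0$ and every Borel set
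  $D\subset\mathbb{R}$,
  \begin{equation}
    \label{eq:tv}
    \abs{\mathbb{P}\{X_N\in D\}-\int_D\phi(x)\,dx}
    \le\frac{11\,\tau}{N^3}\le\frac{22\,\nu_N^2}{\sigma^2N^2}.
  \end{equation}
  Moreover, $X_N$ has a density $p_N$, and under the hypotheses of
  theorem~{\rm\ref{th:main}}
  \begin{equation}
    \label{eq:density}
    \int_{-\infty}^\infty\abs{p_N(x)-\phi(x)}dx=O\bigl(N^{-2+b}\bigr).
  \end{equation}
\end{theorem}

Equation~\eqref{eq:density} is theorem~2.2 of~\cite{KMS11} without the
factor $N^\epsilon$.  The inequality for the characteristic function that
serves as the intermediate step in that paper (theorem~2.3 there) is
neither used nor reproved here.

Stein's method reduces~\eqref{eq:tv} to an estimate for
$\E\{f'(X_N)-X_Nf(X_N)\}$.  Ours involves a second function $g$.

\begin{theorem}
  \label{th:stein}
  Let $f$ and $g$ be smooth real functions on $\mathbb{R}$ such that
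  \begin{equation}
    \label{eq:ode}
    g'(x)-xg(x)=f''(x).
  \end{equation}
  Then
  \begin{equation}
    \label{eq:stein_bound}
    \bigl\lvert\E\{f'(X_N)-X_Nf(X_N)\}\bigr\rvert
    \le\frac{1}{N^2}\sup\abs{f'}+\frac{5\tau}{2N^3}\sup\abs{g}.
  \end{equation}
\end{theorem}

\section{Derivatives of $X_N$}
\label{sec:derivatives}

From now on $N$ is fixed, and we write $X=X_N$ and $M=A_NU/\sigma$.  The
matrix $MM^*$ does not depend on $U$, and
\begin{equation}
  \label{eq:M}
  X=\rpart\tr M,\qquad \tr MM^*=2N,\qquad \tr\bigl[(MM^*)^2\bigr]=\tau.
\end{equation}

\subsection{Integration by parts on the unitary group}

Let $E_{jk}$ be the matrix units, and let $K_\alpha$ run through the
$N^2$ skew-Hermitian matrices
\[
  iE_{jj},\qquad \frac{E_{jk}-E_{kj}}{\sqrt2},\qquad
  \frac{i(E_{jk}+E_{kj})}{\sqrt2}\qquad(j<k).
\]
By inspection,
$\sum_\alpha(K_\alpha)_{jk}(K_\alpha)_{lm}=-\delta_{jm}\delta_{kl}$.  Thus
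any complex matrices $B$ and $C$ satisfy
\begin{equation}
  \label{eq:sum1}
  \sum_\alpha K_\alpha BK_\alpha=-(\tr B)\,I,\qquad
  \sum_\alpha\tr(BK_\alpha)\tr(CK_\alpha)=-\tr BC.
\end{equation}
Because $\rpart\tr(BK_\alpha)=\frac12\tr[(B-B^*)K_\alpha]$, the second
formula gives
\begin{equation}
  \label{eq:sum2}
  \sum_\alpha\rpart\tr(BK_\alpha)\,\rpart\tr(CK_\alpha)
  =\tfrac12\rpart\tr\bigl[B(C^*-C)\bigr].
\end{equation}

For smooth functions $F$ and $G$ on $\UN$ put
\[
  \partial_\alpha F(U):=\frac{d}{dt}F\bigl(Ue^{tK_\alpha}\bigr)\Big|_{t=0},
  \quad
  \nabla F\cdot\nabla G:=\sum_\alpha\partial_\alpha F\,\partial_\alpha G,
  \quad
  \Delta F:=\sum_\alpha\partial_\alpha^2F.
\]
The invariance of Haar measure implies that $\partial_\alpha F$ has mean
zero.  Apply this to the function $h(X)\,G\,\partial_\alpha F$, where $h$
is smooth on $\mathbb{R}$, and sum over $\alpha$.  The result is
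\begin{equation}
  \label{eq:ibp}
  \E\bigl\{h'(X)\,G\,\nabla X\cdot\nabla F\bigr\}
  =-\E\bigl\{h(X)\,(G\,\Delta F+\nabla G\cdot\nabla F)\bigr\}.
\end{equation}
The group is compact, so no growth condition on $h$ is required.

\subsection{Formulae and bounds}

We shall use three more functions on the group:
\begin{equation}
  \label{eq:YZQ}
  Y:=\tfrac12\rpart\tr(M^2),\qquad Z:=\nabla X\cdot\nabla Y,\qquad
  Q:=\rpart\bigl[(\tr M)^2\bigr].
\end{equation}

\begin{lemma}
  \label{le:formulae}
  We have
  \begin{equation}
    \label{eq:formulae}
    \Delta X=-NX,\qquad \abs{\nabla X}^2=N-Y,\qquad \Delta Y=-2NY-Q.
  \end{equation}
\end{lemma}

\begin{proof}
  Since $\partial_\alpha M=MK_\alpha$,
  \begin{equation}
    \label{eq:gradients}
    \partial_\alpha X=\rpart\tr(MK_\alpha),\qquad
    \partial_\alpha Y=\rpart\tr(M^2K_\alpha).
  \end{equation}
  A second differentiation gives
  \[
    \partial_\alpha^2X=\rpart\tr(MK_\alpha^2),\qquad
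    \partial_\alpha^2Y=\rpart\tr(M^2K_\alpha^2+MK_\alpha MK_\alpha),
  \]
  and the two Laplacians follow from~\eqref{eq:sum1}.
  By~\eqref{eq:sum2},
  $\abs{\nabla X}^2=\frac12\rpart\tr[M(M^*-M)]=N-Y$.
\end{proof}

\begin{lemma}
  \label{le:bounds}
  Let $R:=\nabla Z\cdot\nabla X+Y\Delta Y+\abs{\nabla Y}^2$.  Then
  $\E\abs{Q}\le2$ and $\E\abs{R}\le5\tau$.
\end{lemma}

\begin{proof}
  From $\E\{U_{jk}\overline{U}_{lm}\}=\delta_{jl}\delta_{km}/N$ we obtain
  $\E\abs{Q}\le\E\abs{\tr M}^2=2$.

  Let $\norm{B}^2=\tr BB^*$, and suppose that each of $B_1,\dots,B_4$ is
  either $M$ or $M^*$.  By the Cauchy--Schwarz inequality,
  \[
    \norm{B_1B_2}^2=\tr(B_1^*B_1B_2B_2^*)
    \le\norm{B_1^*B_1}\norm{B_2B_2^*}=\tau,
  \]
  and therefore
  \begin{equation}
    \label{eq:four}
    \abs{\tr(B_1B_2B_3B_4)}\le\norm{B_1B_2}\norm{B_3B_4}\le\tau.
  \end{equation}
  Likewise, $\abs{Y}\le\frac12\norm{M}^2=N$.

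  Equations~\eqref{eq:sum2} and~\eqref{eq:gradients} give
  $Z=\frac12\rpart\tr(MM^*M-M^3)$.  As $MM^*$ is constant,
  $\partial_\alpha Z=\frac12\rpart\tr[(MM^*M-3M^3)K_\alpha]$.
  Using~\eqref{eq:sum2} again, and then~\eqref{eq:four}, we find
  \begin{align*}
    \abs{\nabla Z\cdot\nabla X}
    &=\tfrac14\abs{\rpart\tr\bigl[(MM^*M-3M^3)(M^*-M)\bigr]}\le2\tau,\\
    \abs{\nabla Y}^2
    &=\tfrac12\rpart\tr\bigl[M^2\bigl((M^*)^2-M^2\bigr)\bigr]\le\tau.
  \end{align*}

  The remaining part of $R$ is $S:=Y\Delta Y+\abs{\nabla Y}^2$.  It has
  mean zero, by~\eqref{eq:ibp} with $h=1$ and $F=G=Y$.  On the other
  hand, lemma~\ref{le:formulae} shows that
  \[
    S=-2NY^2-YQ+\abs{\nabla Y}^2\le N\abs{Q}+\tau.
  \]
  Hence $\E\abs{S}=2\,\E\max(S,0)\le4N+2\tau\le3\tau$,
  by~\eqref{eq:tau_bounds}.
\end{proof}

\section{Proof of theorem~\ref{th:stein}}
\label{sec:identity}

We insert the formulae~\eqref{eq:formulae} into~\eqref{eq:ibp}.  The
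choice $h=f$, $G=1$, $F=X$ gives $\E\{f'(X)(N-Y)\}=N\E\{Xf(X)\}$, that is,
\begin{equation}
  \label{eq:first}
  N\,\E\{f'(X)-Xf(X)\}=\E\{f'(X)Y\}.
\end{equation}
The choice $h=f'$, $G=1$, $F=Y$ gives
\begin{equation}
  \label{eq:second}
  2N\,\E\{f'(X)Y\}=\E\{f''(X)Z\}-\E\{f'(X)Q\}.
\end{equation}

We have gained a second factor of $N$, at the price of the derivative
$f''$.  To remove it, take $h=g$, first with $G=Z$, $F=X$ and then with
$G=F=Y$:
\begin{align*}
  \E\{g'(X)\,Z(N-Y)\}&=\E\bigl\{g(X)(NXZ-\nabla Z\cdot\nabla X)\bigr\},\\
  \E\{g'(X)\,YZ\}&=-\E\bigl\{g(X)\bigl(Y\Delta Y+\abs{\nabla Y}^2\bigr)\bigr\}.
\end{align*}
When these equations are added, the terms containing $g'(X)YZ$ cancel.
By~\eqref{eq:ode}, what is left is
\begin{equation}
  \label{eq:third}
  N\,\E\{f''(X)Z\}=N\,\E\bigl\{\bigl(g'(X)-Xg(X)\bigr)Z\bigr\}
  =-\E\{g(X)R\}.
\end{equation}
Equations~\eqref{eq:first}--\eqref{eq:third} combine into the identity
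\begin{equation}
  \label{eq:identity}
  \E\{f'(X)-Xf(X)\}
  =-\frac{\E\{f'(X)Q\}}{2N^2}-\frac{\E\{g(X)R\}}{2N^3},
\end{equation}
and lemma~\ref{le:bounds} turns this into~\eqref{eq:stein_bound}.\qed

\begin{remark}
  As a check, which is not needed below, take $N>1$, $f(x)=3x-x^3$ and
  $g=6$.  The left-hand side of~\eqref{eq:identity} is then the fourth
  cumulant $\kappa_4$ of $X$.  Invariance under $U\mapsto e^{i\theta}U$
  gives $\E Q=0$ and $\E\{X^2Q\}=\frac23\E X^4=\frac23(3+\kappa_4)$, while
  $\E R=N\E\{XZ\}=\tau/4$.  Solving for $\kappa_4$ we get
  \[
    \kappa_4=-\frac{3(\tau-4N)}{4N(N^2-1)},
  \]
  which agrees with the formula in~{\rm\cite{KMS11}} for $\sigma=1$.
  So the bound $11\tau/N^3$ has the order of $\abs{\kappa_4}$ whenever,
  say, $\tau\ge8N$.
\end{remark}

\section{Proof of theorems~\ref{th:main} and~\ref{th:tv}}
\label{sec:proofs}

Let $w:\mathbb{R}\to[0,1]$ be smooth, and put
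$u:=w-\int_{-\infty}^\infty w(x)\phi(x)\,dx$.  We claim that
\begin{equation}
  \label{eq:claim}
  \abs{\E\,u(X)}\le\frac{11\,\tau}{N^3}.
\end{equation}
Both $X$ and the normal distribution are symmetric, so we may replace
$w(x)$ by $\frac12(w(x)+w(-x))$.  Then $u$ is even, $\abs{u}\le1$ and
$u\phi$ has integral zero.  Define
\begin{subequations}
  \begin{align}
    f(x)&:=-\frac{1}{\phi(x)}\int_x^\infty u(s)\phi(s)\,ds,\\
    g(x)&:=f'(x)-\frac{1}{\phi(x)}\int_x^\infty sf'(s)\phi(s)\,ds.
    \label{eq:def_g}
  \end{align}
\end{subequations}
We bound both functions by means of the formula
$\int_x^\infty s\phi(s)\,ds=\phi(x)$.

The function $f$ is smooth and odd, and $f'(x)-xf(x)=u(x)$.  For $x\ge0$,
\[
  \abs{xf(x)}\le\frac{1}{\phi(x)}\int_x^\infty s\phi(s)\,ds=1.
\]
Thus $f'$ is even and $\abs{f'}\le2$.  In particular, $g$ is well defined
and smooth, and differentiating~\eqref{eq:def_g} shows that it
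satisfies~\eqref{eq:ode}.  The integrand in~\eqref{eq:def_g} is odd, so
the lower limit can be changed to $\abs{x}$.  Hence
\[
  \abs{g(x)}\le2+\frac{2}{\phi(x)}\int_{\abs{x}}^\infty s\phi(s)\,ds=4.
\]
Theorem~\ref{th:stein} and the inequality $4N\le\tau$ now give
\[
  \abs{\E\,u(X)}=\bigl\lvert\E\{f'(X)-Xf(X)\}\bigr\rvert
  \le\frac{2}{N^2}+\frac{10\,\tau}{N^3}\le\frac{11\,\tau}{N^3},
\]
which is~\eqref{eq:claim}.

Let $\mu$ be the sum of the law of $X$ and the standard normal law.  The
indicator function of a Borel set $D$ is a limit in $L^1(\mu)$ of smooth
functions with values in $[0,1]$.  Therefore~\eqref{eq:claim} implies the
first inequality in~\eqref{eq:tv}, and the second comes
from~\eqref{eq:tau_bounds}.  Taking $D=(-\infty,x]$ proves
theorem~\ref{th:main}.

Finally, $\tr M$ is real analytic on the connected manifold $\UN$ and
does not vanish identically, so it is almost surely non-zero.  By
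invariance under $U\mapsto e^{i\theta}U$, the law of $X$ is that of
$\abs{\tr M}\cos\theta$, with $\theta$ uniform on $[0,2\pi)$ and
independent of $U$.  Hence $X$ has a density $p_N$.  The integral
in~\eqref{eq:density} is twice the left-hand side of~\eqref{eq:tv} for
$D=\{p_N>\phi\}$, and this completes the proof of
theorem~\ref{th:tv}.\qed

\end{document}
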